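\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\let\phi=\varphi

\begin{document}

\title{Bootstrap percolation of tree-like graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a $k$-graph $F$. In each step of the $F$-bootstrap percolation process, every non-edge whose addition would create a further copy of $F$ becomes an edge. A problem of Bollob\'as asks for $M_F(n)$, the largest number of steps that this process can take on $n$ vertices.

Fabian, Morris, and Szab\'o proved that $M_F(n)$ is bounded if $F$ is a tree, and they conjectured that $M_F(n)=O(n)$ for every graph $F$ of treewidth two. We disprove this conjecture and locate the point at which it fails. We show that $M_F(n)=O(n)$ whenever all blocks of $F$ are edges or cycles, but that $M_F(n)=\Theta(n^2)$ can occur as soon as $K_4^-$ is allowed as a block. For every $k\geq 3$ we also find a $k$-uniform hypertree whose maximum running time has order $n^{k-1}$, which is the largest possible.
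\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $H$ be $k$-uniform hypergraphs, or \emph{$k$-graphs} for short. The \emph{$F$-process starting with $H$} is the sequence $H=H_0\subseteq H_1\subseteq\dots$ of $k$-graphs on $V(H)$ in which $H_{m+1}$ arises from $H_m$ by adding every $k$-set $e$ that is an edge of some copy of $F$ in $H_m\cup e$. Its \emph{running time} $\tau_F(H)$ is the least $m$ with $H_m=H_{m+1}$, and we set
\[
M_F(n)=\max\big\{\tau_F(H):\ \vert V(H)\vert=n\big\}\,.
\]
Trivially, $M_F(n)\leq\binom nk$.

The process goes back to the work of Bollob\'as~\cite{B} on weak saturation, and the question of estimating $M_F(n)$ is due to him as well (see~\cite{BPRS}). The first results concerned cliques. Bollob\'as, Przykucki, Riordan, and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{M} found that $M_{K_4}(n)=n-3$, whereas Balogh, Kronenberg, Pokrovskiy, and Szab\'o~\cite{BKPS} obtained $M_{K_r}(n)=\Theta(n^2)$ for $r\geq6$. A general upper bound in terms of Tur\'an densities was recently given by Liu, Nie, Piga, and Sch\"ulke~\cite{LNPS}.

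Fabian, Morris, and Szab\'o~\cite{FMS1,FMS2,FMS3} investigated which properties of a graph $F$ make the process fast (see also their survey~\cite{survey}). They proved that $M_F(n)$ is bounded for trees, logarithmic for cycles, and linear for $K_{2,s}$ with $s\geq 3$. All of these graphs have treewidth at most two. On the other hand, the wheels $W_\ell$ with odd $\ell\geq7$ have treewidth three and satisfy $M_{W_\ell}(n)=n^{2-o(1)}$, see~\cite{FMS3}. For the remaining value of the treewidth they made the following prediction.

\begin{conjecture}[{\cite[Conjecture~8.8]{FMS2}}]\label{conj}
Every graph $F$ of treewidth two satisfies $M_F(n)=O(n)$.
\end{conjecture}

To our knowledge, no superlinear lower bound was known for any graph of treewidth two. Our main result is that such a graph can even match the order of the trivial upper bound. We call $K_4^-$, the graph with four vertices and five edges, a \emph{diamond}.

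\begin{theorem}\label{thm:main}
There is a connected graph $F$ with $M_F(n)=\Theta(n^2)$ in which every block is an edge, a triangle, or a diamond.
\end{theorem}

This graph is outerplanar, so it has treewidth two and Conjecture~\ref{conj} is false. The diamonds cannot be avoided. A graph is a \emph{cactus} if each of its blocks with more than one vertex is an edge or a cycle, and for these graphs we confirm the conjecture.

\begin{theorem}\label{thm:cactus}
If $F$ is a cactus with $t$ vertices and $r\geq1$ edges, then $M_F(n)\leq 5rt^t n$.
\end{theorem}

By~\cite[Theorem~1.4]{FMS2}, every connected graph $F$ with $\delta(F)\geq2$ and $\Delta(F)\geq3$ has $M_F(n)=\Omega(n)$. So Theorem~\ref{thm:cactus} determines the order of $M_F(n)$ for all cacti with these properties. Moreover, the two theorems determine the effect of excluding any $2$-connected minor. Conjecture~\ref{conj} corresponds to excluding $K_4$.

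\begin{corollary}\label{cor}
Let $Q$ be a $2$-connected graph. Among the connected graphs $F$ without a $Q$-minor, the largest order of magnitude of $M_F(n)$ is
\[
\begin{cases}
\Theta(1)&\text{if }Q=K_3,\\
\Theta(n)&\text{if }Q\in\{C_4,K_4^-\},\\
\Theta(n^2)&\text{otherwise.}
\end{cases}
\]
\end{corollary}

The graph in Theorem~\ref{thm:main} is large and has many cut vertices. A different construction shows that neither feature is needed to refute the conjecture.

\begin{proposition}\label{prop}
There is a $2$-connected graph $F$ of treewidth two on $50$ vertices with $M_F(n)=\Theta(n^2)$.
\end{proposition}

Now let $k\geq3$. Cliques on more than $k$ vertices have running time $\Theta(n^k)$ by work of Noel and Ranganathan~\cite{NR}, Hartarsky and Lichev~\cite{HL}, and Espuny D\'iaz, Janzer, Kronenberg, and Lada~\cite{EJKL}. At the other extreme, Liu, Sch\"ulke, and Zhang~\cite{LSZ} showed that the running time is bounded for every $k$-graph obtained from a graph by adding $k-2$ vertices of degree one to each edge. One might expect the same of hypertrees. Here a $k$-graph without isolated vertices is a \emph{hypertree} if its edges can be ordered so that each edge after the first meets the union of the earlier edges in a non-empty subset of a single earlier edge. For $k=2$ these are the trees. It turns out that the bounded running time of trees is peculiar to graphs.

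\begin{theorem}\label{thm:hyper}
Let $k\geq3$. Every $k$-uniform hypertree $T$ satisfies $M_T(n)=O(n^{k-1})$, and there is one with $M_T(n)=\Theta(n^{k-1})$.
\end{theorem}

The upper bound follows quickly from an argument in~\cite{FMS3}, so the new part is the construction. We make no effort to obtain good constants. After fixing notation in Section~\ref{sec:notation}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:cactus} and Corollary~\ref{cor} in Section~\ref{sec:cactus}, Proposition~\ref{prop} in Section~\ref{sec:prop}, and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}.

\subsection*{Overview of the proofs}
Our starting point is the method of Liu, Sch\"ulke, and Zhang~\cite{LSZ}. They attach an \emph{essential pair} and a copy of $F$ to steps of the process and pass to copies in which this pair has the same position. Then they exchange vertices between these copies to show that essential pairs are scarce. We carry this scheme over to graphs. An exchange can fail because the copies overlap, and we remove this obstacle by a random partition in the manner of Erd\H{o}s and Kleitman~\cite{EK} (Lemma~\ref{lem:aligned}). In a cactus we can then exchange everything that hangs at a vertex of a cycle. As a result, two cycles which share a vertex merge into a complete blow-up of the cycle within two steps (Lemma~\ref{lem:merge}). This forces the selected essential pairs to form a forest.

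Two diamonds that share a vertex of degree two need not merge, and this leads to Theorem~\ref{thm:main}. Given a triangle $xx'x^*$, a diamond can turn an edge $yx$ into an edge $yx'$. We use this to move the two ends of an edge alternately around two cycles of coprime lengths, so that the edge visits quadratically many positions. The rest of $F$ serves to prevent all other exchanges. Every vertex at which an exchange could start has all of its neighbours occupied by the copy of $F$ (Lemmas~\ref{lem:fixed} and~\ref{lem:rigid}). Forcing one part of $F$ into a prescribed place while another part runs a slow process is in the spirit of the simulation constructions in~\cite{FMS2}. Keeping two sides sparse while the process fills the pairs between them resembles the construction in~\cite{BKPS}.

For hypertrees we use a second idea from~\cite{LSZ}: if an edge has a vertex of degree one, then the remaining $k-1$ vertices quickly acquire almost full degree. There this speeds up the process. Here we use such sets as markers that fix the position of every copy of the hypertree.

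\section{Notation}\label{sec:notation}

We write $[i]=\{1,\dots,i\}$ and $[i,j]=\{i,\dots,j\}$. For $f\in E(F)$, the $k$-graph $F-f$ is obtained by deleting the edge $f$ and keeping all vertices. An \emph{embedding} of $F$ into $H$ is an injection $V(F)\to V(H)$ that maps edges to edges. Thus a non-edge $e$ of $H_m$ belongs to $H_{m+1}$ if and only if, for some $f\in E(F)$, there is an embedding $\phi$ of $F-f$ into $H_m$ with $\phi(f)=e$.

A \emph{block} of a graph is a maximal connected subgraph without a cut vertex. The \emph{faces} of a $k$-set are its $(k-1)$-subsets, and the \emph{degree} of a $(k-1)$-set in a $k$-graph is the number of edges containing it. Implicit constants may depend on $F$, and in all constructions $n$ is sufficiently large. The numbering of results from~\cite{FMS2} follows the arXiv version.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All our lower bounds use the following cyclic variant of the chain argument from~\cite{BPRS} (see also~\cite{FMS3}).

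\begin{lemma}\label{lem:chain}
Let $F$ and $H$ be $k$-graphs, let $N\geq3$, and let $(E_s)_{s\in\ZZ_N}$ be distinct $k$-subsets of $V(H)$ which are not edges of $H$. Let $H^+$ arise from $H$ by adding all $E_s$ as edges. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{c1} for every $s$, some copy of $F$ in $H\cup E_s\cup E_{s+1}$ uses both edges $E_s$ and $E_{s+1}$, and
\item\label{c2} for every $f\in E(F)$ and every embedding $\phi$ of $F-f$ into $H^+$, either $\phi(f)\in E(H)$, or $\{\phi(f),\phi(f')\}=\{E_s,E_{s+1}\}$ for some $f'\in E(F)$ and some $s$.
\end{enumerate}
Then $\tau_F(H\cup E_0)=\lfloor N/2\rfloor$.
\end{lemma}

\begin{proof}
Set $H_0=H\cup E_0$. We show by induction that $E(H_m)=E(H)\cup\{E_s:\ -m\leq s\leq m\}$. If this holds for $m$, then \ref{c1} puts $E_{m+1}$ and $E_{-m-1}$ into $H_{m+1}$. Since $H_m\subseteq H^+$, condition~\ref{c2} shows that every new edge is of the form $E_{s\pm1}$ with $E_s\in E(H_m)$. So nothing else is added.
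\end{proof}

Next we describe the source of the sets $E_s$. In this section we only need the case $d=2$. Let $d\geq2$ and let $p_0,\dots,p_{d-1}$ be distinct primes. The \emph{$d$-clock} has the vertex classes
\[
V_i=\{i\}\times\ZZ_{p_{i\bmod d}}\qquad (i\in\ZZ_{4d})\,.
\]
Define a permutation $\mu$ of its vertices by $\mu(i,\alpha)=(i+d,\alpha)$ for $i\in[0,3d-1]$ and $\mu(i,\alpha)=(i+d,\alpha+1)$ for $i\in[3d,4d-1]$. A \emph{state} is a tuple in $V_i\times\dots\times V_{i+d-1}$ for some $i$, and its \emph{successor} is
\[
\sigma(x_0,\dots,x_{d-1})=\big(x_1,\dots,x_{d-1},\mu(x_0)\big)\,.
\]

\begin{observation}\label{obs:clock}
The map $\sigma$ permutes the states in a single cycle. The primes can be chosen so that the clock has at most $n/4$ vertices and $\Omega(n^d)$ states.
\end{observation}

\begin{proof}
The map $\sigma$ is a permutation that increases $i$ by one, and $\sigma^d$ applies $\mu$ to every entry. Hence $\sigma^{4d}$ replaces every entry $(j,\alpha)$ by $(j,\alpha+1)$. By the Chinese remainder theorem, $\sigma^{4d}$ is transitive on $V_0\times\dots\times V_{d-1}$, which gives the first claim. For the second, set $y=n/(16d)$ and use Bertrand's postulate to choose $p_j\in(2^{-j-1}y,2^{-j}y]$.
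\end{proof}

We now construct $F$ in five stages. All vertices introduced in a stage are new and distinct.
\begin{enumerate}[label=(\arabic*)]
\item For $i\in\ZZ_8$ take a diamond $D_i$ on $\{a_i,b_i,c_i,a_i^*\}$ whose non-edge is $b_ia_i^*$. Let $Z$ be the set of these $32$ vertices.
\item For every $z\in Z$ add two \emph{hubs} which form a triangle with $z$.
\item For every hub add two \emph{anchors} which form a triangle with it. Enumerate all anchors as $u_1,\dots,u_{128}$.
\item For every $j\in[128]$ add $j+11$ \emph{fans at $u_j$}. A fan is a path on three vertices, all of which are joined to $u_j$.
\item Add a matching of seven edges between anchors which makes the graph connected.
\end{enumerate}
Before the last stage there are eight components, so the last seven edges are bridges. Every fan forms a diamond with its anchor. Hence the blocks of $F$ are as required. The degree of $u_j$ is $3(j+11)+2$ or $3(j+11)+3$, so
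\begin{equation}\label{eq:deg}
\text{the degrees of any two anchors differ by at least two.}
\end{equation}

To define $H$, start with $F$ and complete every fan to a triangle. Add the vertices of a $2$-clock as in Observation~\ref{obs:clock}. For every clock vertex $x$ add a new vertex $x^*$ and the triangle on $\{x,\mu(x),x^*\}$. Set
\[
\Lambda(a_i)=V_i,\quad \Lambda(b_i)=V_{i+1},\quad \Lambda(c_i)=V_{i+2},\quad \Lambda(a_i^*)=\{x^*:\ x\in V_i\}\,,
\]
and for each $z\in Z$ join all vertices of $\Lambda(z)$ to both hubs of $z$. Finally, add isolated vertices until there are $n$ vertices.

Let $(E_s)_{s\in\ZZ_N}$ list the states, viewed as unordered pairs, in the cyclic order given by $\sigma$. Then $N=\Omega(n^2)$, and $H^+$ arises from $H$ by adding all edges between $V_i$ and $V_{i+1}$ for every $i\in\ZZ_8$.

Condition~\ref{c1} of Lemma~\ref{lem:chain} is immediate. Given a state $(x,y)\in V_i\times V_{i+1}$, map $a_i,b_i,c_i,a_i^*$ to $x,y,\mu(x),x^*$ and fix all other vertices of $F$. Apart from edges of $H$, this copy uses exactly $xy$ and $y\mu(x)$.

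To verify condition~\ref{c2}, fix $f\in E(F)$ and an embedding $\phi$ of $F-f$ into $H^+$. For an anchor $u$, let $A_u$ be the set of vertices in the fans at $u$. In $H^+$ this set induces disjoint triangles, and $u$ is its only neighbour outside $A_u$.

\begin{lemma}\label{lem:fixed}
The embedding $\phi$ fixes every anchor and every hub.
\end{lemma}

\begin{proof}
Call a vertex \emph{rich} if its neighbourhood contains eleven disjoint paths on three vertices. Every anchor has at least twelve fans and is therefore rich in $F-f$. We claim that only anchors are rich in $H^+$. It suffices to show that the neighbourhood of any other vertex induces a graph of maximum degree at most one after deleting at most ten vertices.

The neighbours of $x\in V_i$ are the vertices of $V_{i-1}\cup V_{i+1}$, which induce a matching, and ten more: $\mu(x)$, $\mu^{-1}(x)$, $x^*$, $(\mu^{-1}(x))^*$, and the six hubs of $a_i$, $b_{i-1}$, and $c_{i-2}$. The neighbours of a hub of $z$ are one hub, two anchors, and the vertices of the independent set $\{z\}\cup\Lambda(z)$. Each remaining vertex that is not an anchor has degree at most five. This proves the claim.

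Thus $\phi$ permutes the anchors. An anchor $u$ has the same degree in $F$ and in $H^+$, so $\deg(\phi(u))\geq\deg(u)-1$. By~\eqref{eq:deg} this gives $\deg(\phi(u))\geq\deg(u)$ for all anchors $u$, and hence $\phi$ fixes each of them.

Now let $h$ be a hub with anchors $u$ and $u'$. If $f\notin\{hu,hu'\}$, then $\phi(h)$ is a common neighbour of $u$ and $u'$ that is not an anchor, so $\phi(h)=h$. Otherwise, say $f=hu'$. The neighbours of $u$ that are not anchors form the set $A_u\cup\{h\}$, both in $F-f$ and in $H^+$. So $\phi$ permutes this set. In $F-f$ every vertex of $A_u$ has a neighbour in $A_u$, whereas in $H^+$ the hub $h$ has none. Therefore no vertex of $A_u$ is mapped to $h$, and again $\phi(h)=h$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Either $\phi(f)\in E(H)$, or $f\in\{a_ib_i,b_ic_i\}$ for some $i$ and $\phi$ maps these two edges to consecutive states.
\end{lemma}

\begin{proof}
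If each end of $f$ is a hub or an anchor, then $\phi(f)=f$ by Lemma~\ref{lem:fixed}.

Suppose that $f$ has an end in a fan at $u$. In $F-f$ the set $A_u\cup\{u\}$ is still connected. Since $\phi$ fixes all hubs and anchors, it follows that $\phi(A_u)=A_u$. Each of the other fans at $u$ is intact and is mapped onto one of the triangles in $A_u$. So the fan meeting $f$ is mapped onto the remaining triangle. This triangle forms a $K_4$ with $u$ in $H$, whence $\phi(f)\in E(H)$.

In $F-f$ every $z\in Z$ is adjacent to at least one of its hubs. By Lemma~\ref{lem:fixed} we infer that $\phi(z)\in\{z\}\cup\Lambda(z)$. In particular, $\phi(z)$ is adjacent in $H$ to both hubs of $z$, which settles the case that $f$ joins $z$ to a hub.

It remains to consider $f\in E(D_i)$. The graph $D_i-f$ is connected, and $H^+$ has no edge between $Z$ and $\bigcup_z\Lambda(z)$. So either $\phi$ fixes all vertices of $D_i$, in which case $\phi(f)=f$, or $\phi$ maps $a_i,b_i,c_i,a_i^*$ to vertices $x,y,x',w^*$ with $x,w\in V_i$, $y\in V_{i+1}$, and $x'\in V_{i+2}$. In the second case, the pairs $xx'$, $xw^*$, and $x'w^*$ are edges of $H^+$ if and only if
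\[
x'=\mu(x),\qquad w=x,\qquad\text{and}\qquad x'=\mu(w)\,,
\]
respectively. At least two of these pairs are edges, and any two of the equations imply the third. Hence all three hold. If $f$ lies in the triangle $a_ic_ia_i^*$, this yields $\phi(f)\in E(H)$. Otherwise $f\in\{a_ib_i,b_ic_i\}$, and these edges are mapped to the consecutive states $(x,y)$ and $(y,\mu(x))$.
\end{proof}

Lemma~\ref{lem:chain} now gives $M_F(n)\geq\lfloor N/2\rfloor=\Omega(n^2)$, which proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:cactus}}\label{sec:cactus}

Let $(H_m)_{m\geq0}$ be an $F$-process with running time $\tau\geq1$ on a set $V$ of $n$ vertices. For each $m\in[\tau]$ choose $e_m\in E(H_m)\setminus E(H_{m-1})$, an edge $f_m$ of $F$, and an embedding $\phi_m$ of $F-f_m$ into $H_{m-1}$ with $\phi_m(f_m)=e_m$. Borrowing the term from~\cite{LSZ}, we call $e_m$ the \emph{essential pair} of step $m$. Note that $\phi_m$ embeds $F$ into $H_m$.

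We first pass to steps whose copies can be combined freely.

\begin{lemma}\label{lem:aligned}
There are $f\in E(F)$ and $J\subseteq[\tau]$ with $\vert J\vert\geq\tau/(5rt^t)$ such that
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{a1} $f_j=f$ for all $j\in J$,
\item\label{a2} any two elements of $J$ differ by at least $5$, and
\item\label{a3} $\phi_i(u)\neq\phi_j(v)$ for all $i,j\in J$ and all distinct $u,v\in V(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\colon V\to V(F)$ uniformly at random. For each $m$, the map $\chi\circ\phi_m$ is the identity with probability $t^{-t}$. So for some $\chi$ this happens for at least $\tau/t^t$ steps $m$, and these steps satisfy~\ref{a3}. Classify them by $f_m$ and by the residue of $m$ modulo $5$, and let $J$ be a largest class.
\end{proof}

We will show that the pairs $e_j$ with $j\in J$ form a forest. Then $\vert J\vert<n$, and the theorem follows.

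Let $C$ be the block of $F$ containing $f$, with vertices $z_1,\dots,z_\ell$ and $f=z_\ell z_1$. Either $\ell=2$, or $C$ is the cycle $z_1\dots z_\ell$, in which case we read indices modulo $\ell$. Since $C$ is a block, no path in $F-E(C)$ joins two of its vertices. So there is a partition $V(F)=B_1\cup\dots\cup B_\ell$ with $z_a\in B_a$ such that every edge outside $C$ lies within one part. Set
\[
L_a(m)=\{\phi_j(z_a):\ j\in J\text{ and }j\leq m\}\,.
\]
By~\ref{a3}, the sets $L_a(m)$ and $L_b(m')$ are disjoint whenever $a\neq b$. The following observation is our exchange step.

\begin{observation}\label{obs:exchange}
Let $x_a\in L_a(m)$ for every $a\in[\ell]$. If $H_m$ contains all but at most one of the pairs $x_ax_b$ with $z_az_b\in E(C)$, then $H_{m+1}$ contains all of them.
\end{observation}

\begin{proof}
For each $a$ choose $j(a)\in J$ with $j(a)\leq m$ and $\phi_{j(a)}(z_a)=x_a$. Let $\psi$ agree with $\phi_{j(a)}$ on $B_a$. By~\ref{a3} the map $\psi$ is injective, and it sends every edge outside $C$ to an edge of $H_m$. So a missing pair completes a copy of $F$.
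\end{proof}

Suppose first that $\ell=2$. If both ends of $e_j$, where $j\in J$, lay in pairs $e_i$ with $i\in J$ and $i<j$, then they would belong to $L_1(j-2)$ and $L_2(j-2)$, respectively. Observation~\ref{obs:exchange} would give $e_j\in E(H_{j-1})$, which is false. So every $e_j$ has an end that lies in none of the earlier pairs, and we obtain a forest.

From now on let $\ell\geq3$. A set $R\subseteq L_1(m)\cup\dots\cup L_\ell(m)$ is an \emph{$m$-ring} if for every $a$ the set $R_a=R\cap L_a(m)$ is non-empty and $H_m$ contains all pairs between $R_a$ and $R_{a+1}$. An $m$-ring is also an $m'$-ring for all $m'\geq m$.

\begin{lemma}\label{lem:merge}
If two $m$-rings $R$ and $R'$ intersect, then $W=R\cup R'$ is an $(m+2)$-ring.
\end{lemma}

\begin{proof}
Rotating the indices, we may assume that there is some $x_\ell\in R_\ell\cap R'_\ell$. Let $a\in[\ell-2]$, $x_a\in R_a$, and $x_{a+1}\in R'_{a+1}$. Choose $x_b\in R_b$ for $b\in[a-1]$ and $x_b\in R'_b$ for $b\in[a+2,\ell-1]$. All edges of the cycle $x_1\dots x_\ell$ other than $x_ax_{a+1}$ lie in $H_m$, so Observation~\ref{obs:exchange} gives $x_ax_{a+1}\in E(H_{m+1})$. The same holds with $R$ and $R'$ interchanged. Thus $H_{m+1}$ contains all pairs between $W_a$ and $W_{a+1}$ for every $a\in[\ell-2]$.

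Next let $y_1\in W_1$ and $y_\ell\in W_\ell$, say $y_\ell\in R$. Choose $y_{\ell-1}\in R_{\ell-1}$ and $y_b\in W_b$ for $b\in[2,\ell-2]$. Then $y_1\dots y_\ell$ is a path in $H_{m+1}$, whence $y_\ell y_1\in E(H_{m+2})$. The pairs between $W_{\ell-1}$ and $W_\ell$ are handled symmetrically.
\end{proof}

For $j\in J$ let $\Gamma_j$ be the union of the cycles $\phi_i(C)$ over all $i\in J$ with $i\leq j$. We identify its components with their vertex sets.

\begin{lemma}\label{lem:components}
For every $j\in J$, each component of $\Gamma_j$ is a $(j+4)$-ring.
\end{lemma}

\begin{proof}
The set $R=\phi_j(V(C))$ is a $j$-ring, which settles the case $j=\min J$. Otherwise let $i$ be the predecessor of $j$ in $J$. By induction and~\ref{a2}, all components of $\Gamma_i$ are $j$-rings. The only component of $\Gamma_j$ left to consider is the union of $R$ with the components $R^1,\dots,R^s$ of $\Gamma_i$ that meet $R$, and we may assume $s\geq1$. By Lemma~\ref{lem:merge}, every $R\cup R^b$ is a $(j+2)$-ring. These rings intersect, so every $R\cup R^b\cup R^{b'}$ is a $(j+4)$-ring. Any two vertices of the component lie together in one of these sets, and the lemma follows.
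\end{proof}

Let $i<j$ be consecutive elements of $J$. If $\phi_j(z_\ell)$ and $\phi_j(z_1)$ were in the same component of $\Gamma_i$, then Lemma~\ref{lem:components} and~\ref{a3} would give $e_j\in E(H_{i+4})\subseteq E(H_{j-1})$, a contradiction. As $\Gamma_i$ contains all earlier essential pairs with index in $J$, the pair $e_j$ closes no cycle with them. Hence these pairs form a forest, and Theorem~\ref{thm:cactus} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The connected graphs without a $K_3$-minor are the trees. A tree $F$ on $t$ vertices has $M_F(n)\leq(t^2+6t+68)/8$ for $n\geq 2t$ by~\cite[Theorem~1.2]{FMS2}.

A $2$-connected graph that is not a cycle contains a subdivided diamond. So every graph without a $C_4$-minor or without a $K_4^-$-minor is a cactus, and Theorem~\ref{thm:cactus} applies. Two triangles sharing a vertex have neither minor, and this graph has running time $\Omega(n)$ by~\cite[Theorem~1.4]{FMS2}.

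Finally, a $2$-connected minor of a graph is a minor of one of its blocks. The only $2$-connected minors of the diamond are $K_3$, $C_4$, and $K_4^-$. For every other $Q$, the graph from Theorem~\ref{thm:main} therefore has no $Q$-minor.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

A \emph{gadget} is the following graph on $25$ vertices. Take a path $u_0u_1u_2u_3u_4$, called the \emph{spine}. Give each of the pairs $u_0u_1$, $u_1u_2$, and $u_2u_3$ four new common neighbours, and give $u_3u_4$ six. These $18$ vertices are the \emph{pages}. Add a \emph{tail} joined to $u_0$ and $u_2$, and a \emph{head} joined to $u_2$ and $u_4$. Every vertex off the spine has exactly two neighbours on it, and we call this pair its \emph{base}.

Let $F$ consist of two disjoint gadgets, an edge joining their tails, and an edge joining their heads. We can build $F$ from a $6$-cycle by repeatedly adding a path between the ends of an existing edge. So $F$ is $2$-connected and has treewidth two.

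Let $p=\lfloor n/50\rfloor$, and let $X$ and $Y$ be disjoint copies of $\ZZ_p$ and $\ZZ_{p+1}$. For each $x\in X\cup Y$ take a gadget $G_x$ with tail $x$ and head $x+1$ whose other $23$ vertices are new. Let $H$ be the union of these gadgets, padded with isolated vertices to $n$ vertices. For $s\in\ZZ_{p(p+1)}$ let $E_s$ be the pair formed by the residues of $s$ in $X$ and in $Y$. Then $H^+$ arises from $H$ by adding all edges between $X$ and $Y$. If $E_s=xy$, then $G_x$, $G_y$, $E_s$, and $E_{s+1}$ form a copy of $F$. So condition~\ref{c1} of Lemma~\ref{lem:chain} holds.

For condition~\ref{c2} we use that
\begin{equation}\label{eq:codeg}
\parbox{0.8\textwidth}{two vertices with at least three common neighbours in $H^+$ are consecutive on a spine, or both in $X$, or both in $Y$.}
\end{equation}
Indeed, pages have degree two, and a vertex of $X$ has no common neighbour with a vertex of $Y$. Two vertices on different spines have at most two common neighbours, namely in $X\cup Y$. Two non-consecutive vertices on the same spine have at most one common neighbour on the spine and at most one elsewhere. Lastly, every spine vertex has at most two neighbours that are themselves adjacent to a vertex of $X\cup Y$.

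Let $\phi$ embed $F-f$ into $H^+$, and let $G$ be one of the two gadgets of $F$. Consecutive vertices on the spine of $G$ have at least three common neighbours in $F-f$. By~\eqref{eq:codeg}, this spine is mapped into $X$, into $Y$, or onto the spine of some $G_x$, forwards or backwards. The first two cases are impossible because $X$ and $Y$ are independent. The spine is not reversed, because $u_3$ and $u_4$ have at least five common neighbours in $F-f$, while the first two vertices of a spine in $H^+$ have only four.

Each of the other $20$ vertices of $G$ keeps a neighbour on the spine, so $\phi$ maps them bijectively to the other $20$ vertices of $G_x$. With at most one exception they keep both edges to their base, and so they are mapped to vertices with the corresponding base. By counting, the same is true of the exceptional vertex. Hence $\phi$ is an isomorphism from $G$ to $G_x$ which maps the tail to $x$ and the head to $x+1$.

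Consequently, if $f$ lies in a gadget, then $\phi(f)\in E(H)$. Otherwise, let the two gadgets be mapped to $G_x$ and $G_y$. One of $\{x,y\}$ and $\{x+1,y+1\}$ is an edge of $H^+$, so one of $x$ and $y$ lies in $X$ and the other in $Y$. These two pairs are therefore $E_s$ and $E_{s+1}$ for some $s$. Lemma~\ref{lem:chain} yields $M_F(n)\geq p(p+1)/2$.\qed

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}

For the upper bound we follow the proof of~\cite[Proposition~1.6]{FMS3}. Let $T$ be a hypertree with $t$ vertices. We may assume that it has at least two edges. Given a $T$-process with running time $\tau$, choose an edge $e_m$ added in step $m$ for every odd $m\in[\tau]$. These edges contain no copy of $T$, since the last edge of such a copy would have been added a step earlier.

Now repeatedly delete all chosen edges through a $(k-1)$-set of degree between $1$ and $t$. If some edges remained, we could embed $T$ greedily in the order given by the definition of a hypertree. Indeed, the image of the next edge is obtained from the image of an earlier edge by replacing vertices, one at a time, with unused ones. So no edge remains, and $\tau\leq2t\binom{n}{k-1}$.

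For the lower bound set $d=k-1$ and construct $T$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item For each $i\in\ZZ_{4d}$ take new vertices $z_{i,0},\dots,z_{i,d+1}$ and the two \emph{switch edges} $\{z_{i,0},\dots,z_{i,d}\}$ and $\{z_{i,1},\dots,z_{i,d+1}\}$. All singletons $\{z_{i,a}\}$ and the pairs $\{z_{i,a},z_{i,a+d}\}$ with $a\in\{0,1\}$ are called \emph{probes}.
\item For each probe $P$ add two \emph{control edges} of the form $P\cup A$, where the \emph{hub set} $A$ consists of $k-\vert P\vert$ new vertices, called \emph{hubs}. Then choose for every $i$ one hub in a control edge of $\{z_{i,0}\}$ and identify these $4d$ hubs to a single hub $h_0$. Distinct control edges still have distinct hub sets.
\item Enumerate the hubs, and at the $j$-th hub add $j+1$ \emph{star edges}, each consisting of this hub and $k-1$ new vertices. Let $U$ be the union of all star edges.
\item Let $r$ be the number of edges so far and set $m=(k+2)r+4$. For every face of every star edge add $m$ \emph{leaf edges}, each consisting of this face and a new vertex.
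\end{enumerate}
To see that $T$ is a hypertree, list for each $i$ in turn the control edge through $z_{i,0}$ and $h_0$ and then the two switch edges. Continue with the remaining control edges, the star edges, and the leaf edges.

We need one standard property of hypertrees:
\begin{equation}\label{eq:helly}
\text{a $k$-set in which every pair lies in an edge of $T$ is itself an edge of $T$.}
\end{equation}
Indeed, joining every edge to an earlier edge as in the definition yields a tree on $E(T)$. The edges containing a given vertex form a subtree, and pairwise intersecting subtrees of a tree have a common node.

Take a $d$-clock as in Observation~\ref{obs:clock}. A set is \emph{allowed} for the probe $\{z_{i,a}\}$ if it is of the form $\{x\}$ with $x\in V_{i+a}$. It is allowed for $\{z_{i,a},z_{i,a+d}\}$ if it is of the form $\{x,\mu(x)\}$ with $x\in V_{i+a}$. The vertex set of $H$ consists of $V(T)$, the clock, and enough further vertices to reach $n$. Its edges are
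\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} the switch edges and the control edges of $T$,
\item\label{h2} all $k$-sets containing a face of a star edge, and
\item\label{h3} all sets $X\cup A$, where $P\cup A$ is a control edge and $X$ is allowed for $P$.
\end{enumerate}
Note that $T\subseteq H$. The leaf edges would make the process add almost all sets in~\ref{h2} at once, as in~\cite[Observation~3.1]{LSZ}, and so we include them from the start.

Each state $(x_0,\dots,x_{d-1})$ defines a \emph{clock edge} $\{x_0,\dots,x_{d-1},\mu(x_0)\}$. Let $(E_s)_{s\in\ZZ_N}$ list the clock edges in the order given by $\sigma$, so that $N=\Omega(n^{k-1})$. Two consecutive clock edges have the form
\begin{equation}\label{eq:consec}
\{x_0,\dots,x_d\}\ \text{ and }\ \{x_1,\dots,x_{d+1}\},\quad\text{where }x_a\in V_{i+a},\ x_d=\mu(x_0),\ x_{d+1}=\mu(x_1)\,.
\end{equation}
Mapping $z_{i,a}$ to $x_a$ for $a\in[0,d+1]$ and fixing all other vertices of $T$ verifies condition~\ref{c1} of Lemma~\ref{lem:chain}.

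Call a $(k-1)$-set \emph{heavy} if its degree in $H^+$ is at least $m-1$.

\begin{observation}\label{obs:heavy}
Every heavy set is a face of a star edge, a hub set, or a face of a clock edge that contains a pair $\{x,\mu(x)\}$.
\end{observation}

\begin{proof}
Let $S$ be a $(k-1)$-set of none of these types. It lies in at most $r$ edges from~\ref{h1}. An edge from~\ref{h2} containing $S$ is the union of $S$ and a face of a star edge, so there are at most $kr$ of these. If an edge from~\ref{h3} contains $S$, then $S$ contains a clock vertex, as it is not a hub set. Every clock vertex lies in at most $r$ edges from~\ref{h3}. Finally, if $S$ lies in a clock edge, then $S$ is the vertex set of a state and lies in exactly two clock edges. Altogether, the degree of $S$ is at most $(k+2)r+2<m-1$.
\end{proof}

\begin{lemma}\label{lem:star}
A $k$-set $X$ all of whose faces are heavy is a star edge.
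\end{lemma}

\begin{proof}
Since $k\geq3$, any two faces of $X$ intersect and any two vertices of $X$ lie in a common face. By Observation~\ref{obs:heavy}, either $X\subseteq U$, or every face of $X$ lies in a clock edge and contains a pair $\{x,\mu(x)\}$.

In the second case the vertices of $X$ lie in distinct classes, whose indices are pairwise at distance at most $d$ in $\ZZ_{4d}$. Hence $X$ has one vertex in each of $V_i,\dots,V_{i+d}$ for some $i$. The face omitting the vertex in $V_i$ contains no pair $\{x,\mu(x)\}$, a contradiction.

So $X\subseteq U$, and every face of $X$ lies in a star edge or a control edge. By~\eqref{eq:helly}, $X$ is an edge of $T$. The only edges of $T$ inside $U$ are the star edges.
\end{proof}

We can now verify condition~\ref{c2}. Let $\phi$ embed $T-f$ into $H^+$. Every face of a star edge has degree at least $m-1$ in $T-f$, so its image is heavy. By Lemma~\ref{lem:star}, $\phi$ maps every star edge to a star edge, even if that edge is $f$. Thus $\phi$ permutes the star edges and $\phi(U)=U$. The $j$-th hub is the only vertex in exactly $j+1$ star edges, so $\phi$ fixes every hub. If $f$ is a star edge or a leaf edge, then $\phi(f)$ belongs to~\ref{h2}.

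Let $P$ be a probe. At least one of its control edges $P\cup A$ differs from $f$, so $\phi(P)\cup A$ is an edge of $H^+$. This edge meets $U$ exactly in $A$. It does not belong to~\ref{h2}, because a face of a star edge has at least two vertices and at most one hub. Therefore
\begin{equation}\label{eq:probe}
\phi(P)=P\quad\text{or}\quad\phi(P)\text{ is allowed for }P\,.
\end{equation}
In both cases $\phi$ maps the two control edges of $P$ to edges of $H$. So $\phi(f)\in E(H)$ if $f$ is a control edge.

Finally, let $f$ be one of the switch edges with index $i$ and let $f'$ be the other. By~\eqref{eq:probe}, each $z_{i,a}$ is either fixed or mapped into $V_{i+a}$. The edge $\phi(f')$ avoids $U$, so it is a switch edge or a clock edge. Hence the vertices of $f'$ are all fixed or all mapped into the clock. The vertex in $f\setminus f'$ forms a probe with a vertex of $f'$, so by~\eqref{eq:probe} it behaves in the same way. If all these vertices are fixed, then $\phi(f)=f\in E(H)$. Otherwise, applying~\eqref{eq:probe} to the two probes of size two shows that $\phi(f)$ and $\phi(f')$ are as in~\eqref{eq:consec}.

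Lemma~\ref{lem:chain} gives $M_T(n)\geq\lfloor N/2\rfloor=\Omega(n^{k-1})$.\qed

\end{document}
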